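\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Airy}{\mathcal{A}_2}
\newcommand{\Dom}{\mathcal{D}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{TASEP with a moving wall:\\ a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the totally asymmetric simple exclusion process started from the
step initial condition behind a wall with a prescribed trajectory.
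Borodin-Bufetov-Ferrari showed that the fluctuations of a particle slowed down by
the wall converge in law to
$$
\sup_{\tau\in\R}\{\textrm{Airy}_2(\tau)-g(\tau)\},
$$
where $g$ encodes the trajectory. We give a short proof of this theorem. Its only
asymptotic inputs are the finite-dimensional convergence and the one-point tail
bounds for the process without a wall. A rotation of the last passage lattice
replaces the color-position symmetry, and one maximal inequality replaces
tightness, backwards paths and the comparison with stationary processes. No
regularity of $g$ is needed.
\end{abstract}

\sloppy

\section{Introduction}\label{SectIntro}

In the totally asymmetric simple exclusion process (\emph{TASEP}) of
Spitzer~\cite{Spi70}, particles on $\Z$ jump one step to the right at rate one,
and jumps onto occupied sites are suppressed. We write
$x_1(t)>x_2(t)>\dots$ for the positions at time $t$, and we always start from
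the \emph{step initial condition} $x_n(0)=-n+1$. For $t>n$, particle $n$ is found
near $t-2\sqrt{nt}$, by a result of Rost~\cite{R81}. Johansson~\cite{Jo00} showed
that its fluctuations have order $t^{1/3}$ and follow the GUE Tracy-Widom law
$\mathrm{F}_2$. Their joint laws at finitely many times are those of the Airy$_2$
process $\Airy$ of Pr\"ahofer-Spohn~\cite{PS02}, see
Borodin-P\'ech\'e~\cite{BP08} and Corwin-Ferrari-P\'ech\'e~\cite{CFP10}.

Borodin-Bufetov-Ferrari~\cite{BBF} placed a \emph{wall} in front of the first
particle. The wall is at position $f(t)$ at time $t$, where $f$ is deterministic
and non-decreasing, and it cannot be overtaken. Denote the resulting process by
$x^f$. Their main theorem concerns walls that affect particle $\alpha T$ through
a single time window of length of order $T^{2/3}$. It states that
\begin{equation}\label{eqIntro}
\lim_{T\to\infty}\Pb\big(x^f_{\alpha T}(T)\geq \xi T-Sc_1T^{1/3}\big)
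=\Pb\Big(\sup_{\tau\in\R}\{\Airy(\tau)-g(\tau)\}\leq S\Big),
\end{equation}
where $g$ describes the wall inside the window. Laws of this form also arise from
general initial data, see Corwin-Liu-Wang~\cite{CLW16} and
Matetski-Quastel-Remenik~\cite{MQR}.

The proof in~\cite{BBF} has three parts. The color-position symmetry of the
multi-species TASEP turns the left-hand side of \eqref{eqIntro} into the
probability that a particle of the TASEP without a wall stays ahead of a barrier.
The rescaled trajectory of that particle is shown to be tight, by localizing
backwards paths and comparing with two stationary TASEPs. Finally, the times
outside the window are split into four regimes, which are estimated separately.
Ferrari-Gernholt~\cite{FG} later corrected the comparison inequality by means of a
new coupling and treated several windows, and Gernholt~\cite{Ger} treated other
initial conditions. As noted in~\cite{FG}, tightness can also be imported from
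last passage percolation (LPP), by combining the comparison of
Cator-Pimentel~\cite{CP15} with functional slow decorrelation. Both routes pass
through a functional limit theorem for the trajectory.

The aim of this paper is to prove \eqref{eqIntro} without such a theorem. The
precise statement is Theorem~\ref{ThmMain}. It covers both Theorem~4.4
of~\cite{BBF} and its boundary version, Theorem~4.7 there, and it drops the
requirement that $g$ be piecewise continuous. Remark~\ref{RemReading} explains two
points at which the printed hypotheses of~\cite{BBF} have to be read as in their
proof. We do not reprove the tightness result of~\cite{BBF}, nor its theorem on
the second class particle.

The argument rests on two observations.

First, in the LPP picture the wall is a deterministic boundary condition along
one side of a rectangle. Turning the rectangle by $180^\circ$ gives the barrier
identity.

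Second, finite-dimensional convergence already bounds a supremum from below, so
only an upper bound is missing. Suppose that particle $n$ is late at \emph{some}
time. Then a particle with a slightly larger label is almost as late at a slightly
later time, and we are free to choose this later time on a fixed grid. The loss is
governed by one particle of an independent TASEP at one time, so no union bound is
needed. Thus a supremum over all times is dominated by a maximum over a grid for
another particle. A fine grid gives the limit inside the window, and a coarse grid
controls the times outside it.

The second observation has well-known relatives. The passage to a later particle
is the easy half of slow decorrelation, see Ferrari~\cite{Fer08} and
Corwin-Ferrari-P\'ech\'e~\cite{CFP12}. Applying it at a random time follows the
pattern of Ottaviani's inequality for random walks. In LPP,
Basu-Sidoravicius-Sly~\cite{BSS} bounded the tails of maxima over segments by
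extending paths to one distant point. Closest to our argument is
Dauvergne-Vir\'ag~\cite[Section~10]{DV}, where a maximal inequality for LPP gives
tightness in the hypograph topology, as one step towards the directed landscape.
What we add is the comparison with a whole grid for a later particle, which
identifies the limit law of the supremum directly. No result of these four papers
is used below.

The maximal inequality and its two consequences are proved in
Section~\ref{SectMax}, and the barrier identity in Section~\ref{SectWall}. In
Section~\ref{SectLimit} we state and prove the limit theorem.
Appendix~\ref{AppKnown} quotes the two classical asymptotic results that we need
and translates them from LPP to TASEP.

\section{Suprema of the scaled particle process}\label{SectMax}

This section deals with the TASEP without a wall. From the maximal inequality of
Proposition~\ref{PropMax} we deduce two facts about the rescaled trajectory of a
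particle:
\begin{itemize}
\item it grows at most linearly, up to macroscopic distances
(Corollary~\ref{CorEnvelope});
\item its suprema over bounded sets converge to those of the Airy$_2$ process
(Corollary~\ref{CorBounded}).
\end{itemize}

\subsection{Last passage times and scaling}

Let $w_{j,i}$, $j,i\geq1$, be independent exponential random variables of mean
one. We call $(w_{j,i})_{j\geq 1}$ the $i$th row. Let $L(m,n)$ be the largest sum
of weights along an up-right lattice path from $(1,1)$ to $(m,n)$. We construct
the TASEP in the usual way~\cite{Jo00}: particle $i$ makes its $j$th jump a time
$w_{j,i}$ after this jump becomes possible. The jump then takes place at time
$L(j,i)$, that is,
\begin{equation}\label{eqLPP}
x_n(t)+n>m\quad\Longleftrightarrow\quad L(m,n)\leq t,\qquad m,n\geq1.
\end{equation}
We measure how late particle $n$ is by
\begin{equation}
\Delta_n(t)=t-2\sqrt{nt}-x_n(t).
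\end{equation}

Fix $0<\alpha<\alpha_0\leq1$. The scaling constants, called
$\tilde c_1,\tilde c_2$ in~\cite{BBF}, are
\begin{equation}\label{eqConstants}
c_1=\frac{(\sqrt{\alpha_0}-\sqrt\alpha)^{2/3}\alpha_0^{1/6}}{\alpha^{1/6}},\qquad
c_2=\frac{2(\sqrt{\alpha_0}-\sqrt\alpha)^{1/3}\alpha_0^{5/6}}{\alpha^{1/3}}.
\end{equation}
For large real $T$ set
\begin{equation}\label{eqScaling}
n_T=\lfloor\alpha T\rfloor,\qquad t_T(\tau)=\alpha_0T-c_2\tau T^{2/3},\qquad
A_T(\tau)=\frac{\Delta_{n_T}(t_T(\tau))}{c_1T^{1/3}}.
\end{equation}
We use two known facts, both of which are also inputs of~\cite{BBF}; see
Appendix~\ref{AppKnown}.
\begin{itemize}
\item[(F)] As $T\to\infty$, the finite-dimensional distributions of $A_T$ converge
to those of $\Airy$.
\item[(T)] For every compact $J\subset(1,\infty)$ there are $C,c>0$ such that
$\Pb(|\Delta_n(t)|>rn^{1/3})\leq Ce^{-cr}$ for all large $n$, all $t$ with
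$t/n\in J$, and all $0\leq r\leq\sqrt n$.
\end{itemize}

\subsection{Restarting at a random time}

The first lemma says that a delay is passed on along the ray $t/n=\mathrm{const}$.

\begin{lem}\label{LemRestart}
Let $n\geq1$, and let $t\geq n$ be a random time determined by the rows
$1,\dots,n$. There is a TASEP $x'$ with the step initial condition, independent of
these rows, such that for all $k\geq1$ and $u\geq0$
\begin{equation}\label{eqRestart}
\Delta_{n+k}(t+u)\geq\Delta_n(t)+\Delta'_k(u)-\frac{(u-kt/n)^2}{k},
\end{equation}
where $\Delta'_k(u)=u-2\sqrt{ku}-x'_k(u)$.
\end{lem}

\begin{proof}
Let $m=x_n(t)+n$, and construct $L'$ and $x'$ from the weights
$w'_{j,i}=w_{m-1+j,\,n+i}$. Since $m$ is determined by the first $n$ rows, these
weights are i.i.d.\ and independent of those rows. Put $m'=x'_k(u)+k$.
Concatenating two paths and using \eqref{eqLPP}, we get
\begin{equation}
L(m+m'-1,n+k)\geq L(m,n)+L'(m',k)>t+u.
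\end{equation}
By \eqref{eqLPP} again, $x_{n+k}(t+u)<x_n(t)+x'_k(u)$. It remains to compare the
centerings. With $\theta=\sqrt{t/n}$ we have
$2\sqrt{(n+k)(t+u)}\leq\theta(n+k)+(t+u)/\theta$, and therefore
\begin{equation}\label{eqDefect}
2\sqrt{(n+k)(t+u)}-2\sqrt{nt}-2\sqrt{ku}
\leq\frac{(\sqrt u-\theta\sqrt k)^2}{\theta}
\leq\frac{(u-kt/n)^2}{\theta^3k}.
\end{equation}
As $\theta\geq1$, this gives \eqref{eqRestart}.
\end{proof}

\subsection{The maximal inequality}

Fix $\alpha_1\in(\alpha,\alpha_0)$ and let
\begin{equation}\label{eqIT}
I_T=\{\tau\in\R:\ \alpha_1T\leq t_T(\tau)\leq T\}.
\end{equation}
In the rest of this section, $C,c,C_0>0$ depend only on $\alpha,\alpha_0,\alpha_1$.
Given a mesh $\eta\in(0,1]$, we write
\begin{equation}
\lambda=1+\eta,\qquad \tau^*=\eta\lfloor\lambda\tau/\eta\rfloor.
\end{equation}
Thus $\tau^*$ is $\lambda\tau$ rounded down to the grid $\eta\Z$.

\begin{prop}\label{PropMax}
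Let $\eta\in(0,1]$ and $r>0$. For all $T$ large enough, depending on $\eta$ and
$r$, every set $D\subset I_T$ and every function $\phi:D\to\R$ satisfy
\begin{equation}\label{eqMax}
\Pb\Big(\sup_{\tau\in D}\{A_T(\tau)-\phi(\tau)\}>0\Big)
\leq\Pb\Big(\sup_{\tau\in D}\{\lambda A_{\lambda^3T}(\tau^*)-\phi(\tau)\}
>-r\eta^{1/3}\Big)+Ce^{-cr}.
\end{equation}
\end{prop}

\begin{proof}
Write $n=n_T$, and let $E$ be the event on the left. On $E$ choose $\sigma\in D$
with $A_T(\sigma)>\phi(\sigma)$, as a function of the trajectory of particle
$n$.\footnote{This can be done measurably. The event $E$ has the form
$\{x_n(t)<\psi(t)\textrm{ for some }t\in U\}$ with $U,\psi$ deterministic. Since
$x_n$ is integer valued and non-decreasing, $E$ does not change if we keep from
each non-empty set $\{t\in U:\psi(t)>j\}$, $j\in\Z$, only its minimum or, failing
that, a sequence decreasing to its infimum. Enumerate the times kept and take the
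first one that works.} Off $E$, let $\sigma$ be a fixed point of $D$. We apply
Lemma~\ref{LemRestart} with
\begin{equation}
t=t_T(\sigma),\qquad n+k=n_{\lambda^3T},\qquad t+u=t_{\lambda^3T}(\sigma^*).
\end{equation}
Since $t_{\lambda^3T}(\lambda\sigma)=\lambda^3t$, we have
\begin{equation}
k=(\lambda^3-1)n+\Or(1),\qquad
u=(\lambda^3-1)t+c_2\lambda^2(\lambda\sigma-\sigma^*)T^{2/3}.
\end{equation}
Here $3\eta\leq\lambda^3-1\leq7\eta$ and $0\leq\lambda\sigma-\sigma^*<\eta$. Hence,
for $T$ large and whatever the value of $\sigma$,
\begin{equation}\label{eqku}
2\alpha\eta T\leq k\leq8\eta T,\qquad |u-kt/n|\leq5c_2\eta T^{2/3}.
\end{equation}
In particular, the last term of \eqref{eqRestart} is at most
$C_0c_1(\eta T)^{1/3}$ in absolute value. Dividing \eqref{eqRestart} by
$c_1T^{1/3}$ we obtain
\begin{equation}\label{eqKey}
\lambda A_{\lambda^3T}(\sigma^*)\geq A_T(\sigma)-\eta^{1/3}Z,\qquad
Z=C_0+\frac{2|\Delta'_k(u)|}{c_1k^{1/3}}.
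\end{equation}

By \eqref{eqku}, $u/k=t/n+\Or(T^{-1/3})$, so for large $T$ this ratio lies in
$J=[\frac12(1+\alpha_1/\alpha),2/\alpha]\subset(1,\infty)$. The label $k$ is
deterministic and $u$ is independent of $x'$. So we may condition on $u$ and apply
(T), which gives $\Pb(Z>r)\leq Ce^{-cr}$. On $E\cap\{Z\leq r\}$, the event on the
right of \eqref{eqMax} occurs, by \eqref{eqKey}.
\end{proof}

We first use a coarse grid.

\begin{cor}\label{CorEnvelope}
For all $R\geq1$,
\begin{equation}
\limsup_{T\to\infty}\Pb\big(A_T(\tau)>|\tau|+R\textrm{ for some }\tau\in I_T\big)
\leq Ce^{-cR}.
\end{equation}
\end{cor}

\begin{proof}
Take $\eta=1$, $r=R/2$, $D=I_T$ and $\phi(\tau)=|\tau|+R$ in \eqref{eqMax}. The
event on the right then implies that $A_{8T}(i)>(|i|-1+R)/4$ for one of the
integers $i=\lfloor2\tau\rfloor$, $\tau\in I_T$. For these,
$t_{8T}(i)/n_{8T}$ lies in the interval $J$ above, and $|i|=\Or(T^{1/3})$. So (T)
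applies, and the probability of the event is at most
$\sum_{i\in\Z}Ce^{-c(|i|+R)}$.
\end{proof}

Next we use a fine grid.

\begin{cor}\label{CorBounded}
Let $D$ be a non-empty bounded set that is contained in $I_T$ for all large $T$,
and let $g:D\to\R$ be bounded below. Then, as $T\to\infty$,
\begin{equation}
W_T:=\sup_{\tau\in D}\{A_T(\tau)-g(\tau)\}\quad\textrm{converges in law to}\quad
W:=\sup_{\tau\in D}\{\Airy(\tau)-g(\tau)\}.
\end{equation}
\end{cor}

\begin{proof}
Choose $\tau_1,\tau_2,\dots\in D$ such that the points $(\tau_i,g(\tau_i))$ are
dense in the graph of $g$. Since $\Airy$ has continuous paths,
\begin{equation}\label{eqExhaust}
\max_{i\leq d}\{\Airy(\tau_i)-g(\tau_i)\}\uparrow W\quad\textrm{as }d\to\infty.
\end{equation}
Together with (F), this gives $\liminf_{T}\Pb(W_T>S)\geq\Pb(W>S)$ for all $S$.

For the other direction, take $\phi=g+S$ and $r=\eta^{-1/6}$ in \eqref{eqMax}. As
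$\tau$ runs through $D$, the point $\tau^*$ runs through a finite set that does not
depend on $T$. So the supremum on the right is a continuous function of finitely
many values of $A_{\lambda^3T}$, and (F) yields
\begin{equation}
\limsup_{T\to\infty}\Pb(W_T>S)\leq
\Pb\Big(\sup_{\tau\in D}\{\lambda\Airy(\tau^*)-g(\tau)\}+\eta^{1/6}\geq S\Big)
+Ce^{-c\eta^{-1/6}}.
\end{equation}
As $\eta\to0$, almost surely $\lambda\Airy(\tau^*)\to\Airy(\tau)$ uniformly on $D$.
Hence $\limsup_T\Pb(W_T>S)\leq\Pb(W\geq S)$.
\end{proof}

\section{From the wall to a barrier}\label{SectWall}

Let $f$ be non-decreasing on $\R_{\geq0}$ with $f(0)=0$. We denote by $x^f$ the
TASEP with the step initial condition in which the first particle may jump to site
$j$ at time $t$ only if $j\leq f(t)$. The following identity is Proposition~3.1
of~\cite{BBF}. We derive it from the standard description of TASEP by LPP with a
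boundary condition (compare Pr\"ahofer-Spohn~\cite{PS01}).

\begin{prop}\label{PropWall}
For all $n\geq1$, $T\geq0$ and $s\in\Z$,
\begin{equation}\label{eqWall}
\Pb(x^f_n(T)\geq s)=\Pb\big(x_n(t)\geq s-f(T-t)\textrm{ for all }t\in[0,T]\big).
\end{equation}
\end{prop}

\begin{proof}
Let $m=s+n-1$ be the number of jumps that particle $n$ needs to reach $s$. If
$m\leq0$, both sides equal one, so assume $m\geq1$. Let
$b_j=\inf\{t\geq0:f(t)\geq j\}\in[0,\infty]$ be the time at which the wall frees
site $j$. By the lack of memory of the clocks, the time $G(j,i)$ of the $j$th jump
of particle $i$ of $x^f$ can be realized as
\begin{equation}
G(j,i)=\max\{G(j-1,i),G(j,i-1)\}+w_{j,i},\qquad G(0,i)=0,\quad G(j,0)=b_j.
\end{equation}
Iterating, we get $G(m,n)=\max_{1\leq j\leq m}\{b_j+L_j\}$, where $L_j$ is the last
passage time from $(j,1)$ to $(m,n)$. The rotation $(j,i)\mapsto(m+1-j,n+1-i)$
preserves the joint law of the weights in the rectangle, and it turns $L_j$ into
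$L(m+1-j,n)$ for all $j$ at once. Thus
\begin{equation}\label{eqRotated}
\Pb(x^f_n(T)<s)=\Pb\big(L(m+1-j,n)>T-b_j\textrm{ for some }1\leq j\leq m\big).
\end{equation}

On the other hand, the event on the right of \eqref{eqWall} fails exactly when
there are $t\in[0,T]$ and $j\in\Z$ with $x_n(t)\leq s-j$ and $f(T-t)<j$. These
inequalities force $1\leq j\leq m$. By \eqref{eqLPP}, the first one says
$t<L(m+1-j,n)$. The second one holds on a subinterval of $[0,T]$ that contains $T$
and has infimum $\max\{T-b_j,0\}$. Last passage times are almost surely positive,
so such a $t$ exists if and only if $L(m+1-j,n)>T-b_j$. This is the event in
\eqref{eqRotated}.
\end{proof}

\section{Scaling limit}\label{SectLimit}

\subsection{Assumptions and result}

We keep $0<\alpha<\alpha_0\leq1$ and the notation \eqref{eqConstants},
\eqref{eqScaling}. Let $\Dom=\R$ if $\alpha_0<1$, and $\Dom=[0,\infty)$ if
$\alpha_0=1$. Fix the macroscopic position $\xi\in[-\alpha,1-2\sqrt\alpha]$. The
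threshold function of~\cite{BBF} can be written as
\begin{equation}
f_0(\beta)=\xi+\alpha-\big(\max\{\sqrt{1-\beta}-\sqrt\alpha,0\}\big)^2,\qquad
\beta\in[0,1].
\end{equation}
Their centering $\tilde\mu(\tau,T)$ is the value at $t=t_T(\tau)$ of
\begin{equation}
\mu_T(t)=\big(1-\sqrt{\alpha/\alpha_0}\big)\,t-\sqrt{\alpha\alpha_0}\,T,
\end{equation}
which is the tangent to $t\mapsto t-2\sqrt{\alpha Tt}$ at $\alpha_0T$.

\begin{assumption}\label{Assumption}
The wall $f$, which may depend on $T$, is non-decreasing with $f(0)=0$. There are
constants $\e\in(0,2\alpha_0]$ and $K,M>0$ such that the following holds for all
large $T$ and all $t=t_T(\tau)\in[0,T]$.
\begin{itemize}
\item[(a)] If $|t-\alpha_0T|>\e T$, then $f(T-t)\geq Tf_0(1-t/T)+KT$.
\item[(b)] If $|t-\alpha_0T|\leq\e T$, then the function $g_T$ defined by
\begin{equation}\label{eqgT}
f(T-t)=\xi T-\mu_T(t)-c_1\big(\tau^2-g_T(\tau)\big)T^{1/3}
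\end{equation}
satisfies $g_T(\tau)\geq\tau^2/2-M$.
\end{itemize}
Moreover, $g_T$ converges to a function $g:\Dom\to\R$, uniformly on compact
subsets of $\Dom$.
\end{assumption}

\begin{thm}\label{ThmMain}
Under Assumption~\ref{Assumption}, for every $S\in\R$,
\begin{equation}\label{eqMain}
\lim_{T\to\infty}\Pb\big(x^f_{\lfloor\alpha T\rfloor}(T)\geq\xi T-Sc_1T^{1/3}\big)
=\Pb\Big(\sup_{\tau\in\Dom}\{\Airy(\tau)-g(\tau)\}\leq S\Big).
\end{equation}
\end{thm}

\begin{remark}\label{RemReading}
Assumption~\ref{Assumption} is Assumption~4.2 of~\cite{BBF} (Assumption~4.6 if
$\alpha_0=1$) without the piecewise continuity of $g$. We have made two points
explicit.

First, part (a) of their Assumption~4.2 is printed with $t$ in place of $T-t$. It
is used in their proof, and restated in~\cite{FG}, in the form above.

Second, no upper bound on $\e$ is printed. However, Lemma~4.14 of~\cite{BBF} takes
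$\e$ sufficiently small, and~\cite{FG} assumes $\e<\alpha_0-\alpha$. Our range
covers both. Some bound is necessary. Take $\alpha=0.01$, $\alpha_0=0.04$,
$\xi=0.16$, $\e=0.96$, and let $f(v)=0$ for $v\leq3T/4$ and $f(v)=v/2-0.32\,T$
afterwards. Then (a) is void, and $g_T(\tau)=\tau^2$ for $t<T/4$. For $t\geq T/4$
we have $c_1(\tau^2-g_T(\tau))T^{1/3}\leq0.055\,T<\frac12c_1\tau^2T^{1/3}$, so (b)
holds. But nothing moves before time $3T/4$, so the particle gets no further than
$0.15\,T+o(T)$, and the limit on the left of \eqref{eqMain} is zero for every $S$.
\end{remark}

\subsection{Continuity of the limit law}

To obtain \eqref{eqMain} for every $S$, and not only convergence in law, we have to
exclude atoms. We do so by log-concavity, a property that was studied for the
Airy$_2$ process by Baslingker-Krishnapur-Madiman~\cite{BKM}.

\begin{lem}\label{LemNoAtoms}
For $W$ as in Corollary~\ref{CorBounded}, the function $F(S)=\Pb(W\leq S)$ is
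continuous.
\end{lem}

\begin{proof}
By Lemma~\ref{LemKnown}(b), $\Pb(\Airy(\tau_i)\leq S_i,\ i\leq d)$ is a limit of
probabilities $\Pb(L(m_i,n)\leq t_i,\ i\leq d)$, with $t_i$ an affine function of
$S_i$. Each $L(m_i,n)$ is a convex and increasing function of the weights, and the
joint density of the weights is log-concave. Marginals of log-concave functions are
log-concave (Pr\'ekopa~\cite{Pre73}), so these probabilities are log-concave in
$(S_1,\dots,S_d)$. Decreasing events of independent variables are positively
correlated (Harris~\cite{Har60}), so this holds for events of the above form. Let
$n\to\infty$, and then $d\to\infty$ as in \eqref{eqExhaust}. We find that $F$ is
log-concave and, using the stationarity of $\Airy$, that
\begin{equation}
\Pb\Big(\sup_{[-N\delta,N\delta]}\Airy\leq y\Big)\geq
\Pb\Big(\sup_{[0,\delta]}\Airy\leq y\Big)^{2N},\qquad y\in\R,\ \delta>0,\ N\geq1.
\end{equation}
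The right-hand side is positive for small $\delta$, because $\Airy$ is continuous
and $\mathrm{F}_2(y-1)>0$. Since $D$ is bounded and $g$ is bounded below, $F>0$
everywhere. So $\log F$ is a finite concave function on $\R$, hence continuous.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Fix $S$, and set $n=n_T$ and $s=\lceil\xi T-Sc_1T^{1/3}\rceil$. By
Proposition~\ref{PropWall}, the probability on the left of \eqref{eqMain} equals
\begin{equation}
p_T=\Pb\big(x_n(t)\geq B(t)\textrm{ for all }t\in[0,T]\big),\qquad B(t)=s-f(T-t).
\end{equation}
For $t=t_T(\tau)\in[0,T]$ define $h_T(\tau)$ by
\begin{equation}\label{eqhT}
B(t)=t-2\sqrt{nt}-c_1\big(S+h_T(\tau)\big)T^{1/3}.
\end{equation}
The constraint at time $t$ then reads $A_T(\tau)-h_T(\tau)\leq S$. Uniformly in
$t$,
\begin{equation}\label{eqhT2}
c_1T^{1/3}h_T(\tau)=f(T-t)-\xi T+t-2\sqrt{\alpha Tt}+\Or(1).
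\end{equation}

\medskip
\noindent\textbf{The rescaled barrier.} We have
$t-2\sqrt{\alpha Tt}-\mu_T(t)=\sqrt{\alpha/\alpha_0}\,(\sqrt t-\sqrt{\alpha_0T})^2$
and $\sqrt{\alpha/\alpha_0}\,c_2^2=4\alpha_0c_1$. So for $|t-\alpha_0T|\leq\e T$,
\eqref{eqgT} and \eqref{eqhT2} give
\begin{equation}
h_T(\tau)=g_T(\tau)-(1-q)\tau^2+\Or(T^{-1/3}),\qquad
q=\frac{4}{\big(1+\sqrt{t/(\alpha_0T)}\big)^2}.
\end{equation}
For bounded $\tau$ we have $q\to1$, so $h_T\to g$ uniformly on compact subsets of
$\Dom$. In the whole window $t\leq3\alpha_0T$, so $q\geq4-2\sqrt3>1/2$. For
$t\in[\alpha T,T]$ outside the window, part (a) of the assumption and
\eqref{eqhT2} give $h_T(\tau)\geq KT^{2/3}/c_1-1$, while
$c_2^2\tau^2\leq T^{2/3}$. Altogether, there is a $\kappa>0$ such that for all
large $T$
\begin{equation}\label{eqGrowth}
h_T(\tau)\geq\kappa\tau^2-M-1\qquad\textrm{whenever }\alpha T\leq t_T(\tau)\leq T.
\end{equation}

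\medskip
\noindent\textbf{Early times.} For $\alpha_1\in(\alpha,\alpha_0)$, \eqref{eqhT} and
\eqref{eqGrowth} give
\begin{equation}
\frac{B(\alpha_1T)}{T}\leq-\alpha+(\sqrt{\alpha_1}-\sqrt\alpha)^2
-\kappa c_1c_2^{-2}(\alpha_0-\alpha_1)^2+o(1).
\end{equation}
Fix $\alpha_1$ so close to $\alpha$ that this is less than $-\alpha$ for all large
$T$. Since $B$ is non-decreasing and $x_n(t)>-\alpha T$, the constraint always
holds for $t\leq\alpha_1T$. With $I_T\subset\Dom$ as in \eqref{eqIT}, we thus have
\begin{equation}
p_T=\Pb\Big(\sup_{\tau\in I_T}\{A_T(\tau)-h_T(\tau)\}\leq S\Big).
\end{equation}

\medskip
\noindent\textbf{Passage to the limit.} Let $D_R=\Dom\cap[-R,R]$, which lies in
$I_T$ for large $T$. On $D_R$ we have $h_T\to g$ uniformly and $g\geq-M$. So
Corollary~\ref{CorBounded} and Lemma~\ref{LemNoAtoms} give
\begin{equation}
\lim_{T\to\infty}\Pb\Big(\sup_{\tau\in D_R}\{A_T(\tau)-h_T(\tau)\}\leq S\Big)
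=\Pb\Big(\sup_{\tau\in D_R}\{\Airy(\tau)-g(\tau)\}\leq S\Big)=:P_R.
\end{equation}
If $R$ is large, \eqref{eqGrowth} shows that $S+h_T(\tau)\geq|\tau|+R$ on
$I_T\setminus D_R$. Hence, by Corollary~\ref{CorEnvelope},
\begin{equation}
\limsup_{T\to\infty}|p_T-P_R|\leq Ce^{-cR}.
\end{equation}
As $R\to\infty$, $P_R$ decreases to the right-hand side of \eqref{eqMain}.
\end{proof}

\appendix

\section{Known results on last passage times}\label{AppKnown}

The Airy$_2$ process is stationary, invariant in law under $\tau\mapsto-\tau$, and
has continuous paths~\cite{PS02,Jo03}. Its one-point distribution function
$\mathrm{F}_2$ is continuous and strictly positive. Put
\begin{equation}
\ell(m,n)=(\sqrt m+\sqrt n)^2,\qquad \bar L(m,n)=L(m,n)-\ell(m,n).
\end{equation}

\begin{lem}\label{LemKnown}
(a) For every $\Lambda>1$ there are $C,c>0$ such that, whenever
$\Lambda^{-1}\leq m/n\leq\Lambda$ and $0\leq r\leq n^{2/3}$,
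\begin{equation}
\Pb\big(|\bar L(m,n)|\geq rn^{1/3}\big)\leq Ce^{-cr}.
\end{equation}
(b) Let $\gamma>0$ and $\tau_1,\dots,\tau_d\in\R$, and consider integers
\begin{equation}\label{eqmi}
m_i=\gamma n+2\gamma^{2/3}(1+\sqrt\gamma)^{2/3}\tau_in^{2/3}+\Or(n^{1/3}).
\end{equation}
Then, as $n\to\infty$, jointly in law for $i=1,\dots,d$,
\begin{equation}
\frac{\bar L(m_i,n)}{\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}n^{1/3}}\to\Airy(\tau_i).
\end{equation}
\end{lem}

By Proposition~1.4 of~\cite{Jo00}, $L(m,n)$ has the law of the largest eigenvalue
of the Laguerre unitary ensemble. Part (a) is then a weak form of Theorem~2 of
Ledoux-Rider~\cite{LR10} with $\beta=2$.

Part (b) is Proposition~2.4(a1) of~\cite{CFP10} with boundary parameter equal to
one; for $\gamma<1$ see also Theorem~2 of~\cite{BP08}. It is stated there for one
particular rounding $\hat m_i(n)$ of the main terms in \eqref{eqmi}. The error
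$\Or(n^{1/3})$ is harmless for the following reason. Let
$k=\lfloor n^{2/3}\rfloor$ and $Q_i^\pm=(\hat m_i(n\pm k),n\pm k)$. The
displacements from $Q_i^-$ to $(m_i,n)$ and from $(m_i,n)$ to $Q_i^+$ have the form
$(\gamma k+\Or(n^{1/3}),k)$. Along them $\ell$ is additive up to $\Or(1)$, by
\eqref{eqDefect}, and the centered passage times are $o(n^{1/3})$ in probability,
by (a). Concatenation of paths gives
$\bar L(Q_i^-)-o(n^{1/3})\leq\bar L(m_i,n)\leq\bar L(Q_i^+)+o(n^{1/3})$ in
probability, and after scaling both outer vectors have the stated limit.

Finally, we translate Lemma~\ref{LemKnown} into (T) and (F). For $t>n$ let
$m_0=(\sqrt t-\sqrt n)^2$, so that $\ell(m_0,n)=t$ and
$\Delta_n(t)=m_0-x_n(t)-n$. By \eqref{eqLPP}, for real $y\leq m_0-1$,
\begin{equation}\label{eqDictionary}
\{\Delta_n(t)<y\}=\{\bar L(m,n)\leq\ell(m_0,n)-\ell(m,n)\},\qquad
m=\lfloor m_0-y\rfloor.
\end{equation}
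Since $\partial_m\ell=1+\sqrt{n/m}\geq1$, (T) follows from (a) by taking
$y=\pm rn^{1/3}$. For (F), let $\sqrt\gamma=\sqrt{\alpha_0/\alpha}-1$, so that
\begin{equation}
c_1=\gamma^{1/3}(1+\sqrt\gamma)^{1/3}\alpha^{1/3},\qquad
c_2=2\gamma^{1/6}(1+\sqrt\gamma)^{5/3}\alpha^{2/3}.
\end{equation}
Take $n=n_T$, $t=t_T(\tau_i)$ and $y=S_ic_1T^{1/3}$ in \eqref{eqDictionary}. Then
$m$ has the form \eqref{eqmi} with $-\tau_i$ in place of $\tau_i$, and
\begin{equation}
\ell(m_0,n)-\ell(m,n)=S_i\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}n^{1/3}+\Or(1).
\end{equation}
So (F) follows from (b) and the reflection invariance of $\Airy$.

\end{document}
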